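\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}

\title{Exact Lagrangian cobordisms induced by symplectic cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exact Lagrangian cobordism between Legendrian links can be pushed off to a symplectic cobordism between transverse links. We prove that the push-off is a bijection from exact Lagrangian cobordisms, up to isotopy and negative stabilization, to symplectic cobordisms, up to isotopy. This holds in every genus and in every Liouville cobordism of dimension four. When the negative end is the binding of an open book for the standard $3$-sphere, we bound the number of stabilizations needed for existence explicitly. As applications, we characterize quasipositive knots by Lagrangian cobordisms and classify the Lagrangian cobordisms out of the unknot up to negative stabilization.
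\end{abstract}

\maketitle

\section{Introduction}

Consider oriented Legendrian knots $\Lambda_-$ and $\Lambda_+$ in the standard contact $S^3$ or $\bbR^3$. An exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$ is an exact Lagrangian surface in the symplectization whose two ends are the cylinders over these knots. All cobordisms in this paper are embedded and oriented.

The basic problem in the subject is to determine when such a cobordism exists and how many there are. Chantraine \cite{Cha} showed that a cobordism of genus $g$ forces
\begin{equation}\label{tb}
rot(\Lambda_+)=rot(\Lambda_-),\qquad tb(\Lambda_+)-tb(\Lambda_-)=2g.
\end{equation}
Many finer necessary conditions are known. Building on \cite{EHK}, Pan \cite{Pan} proved that a cobordism of Maslov number $0$ acts injectively on equivalence classes of augmentations, and deduced obstructions from linearized contact homology and ruling polynomials. Other obstructions come from knot Floer homology \cite{BLW}.

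The general existence theorems apply to knots that have been stabilized many times with \emph{both} signs. Dimitroglou Rizell \cite{DR} approximated totally real concordances by Lagrangian ones, and Etnyre and Leverson \cite{EL} realized ribbon cobordisms by decomposable ones. Stabilizations of \emph{one} sign behave differently. They destroy all augmentations, but rigidity survives. Indeed, the negative stabilization $S_-\Lambda$ has the same positive transverse push-off $T(\Lambda)$ as $\Lambda$, and a Lagrangian cobordism can be perturbed to a symplectic cobordism between the push-offs \cite{Eli,CGHS}. Dimitroglou Rizell used this observation to show that both signs are necessary in his theorem.

We show that, after negative stabilization, this symplectic cobordism is the only remaining obstruction.

\begin{thm}[see Corollary \ref{exist}]\label{thm1}
There is an exact Lagrangian cobordism from $S_-^k\Lambda_-$ to $S_-^k\Lambda_+$ for some $k\ge0$ if and only if $rot(\Lambda_-)=rot(\Lambda_+)$ and there is a symplectic cobordism from $T(\Lambda_-)$ to $T(\Lambda_+)$.
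\end{thm}

For instance, Pan proved that there is no cobordism of Maslov number $0$ from the Legendrian $6_1$ knot with $tb=-5$ to the Legendrian $4_1$ knot with $tb=-3$. Theorem \ref{thm1} gives a genus one cobordism between their negative stabilizations; see Proposition \ref{ex}.

The symplectic cobordism is also the only remaining invariant. A Lagrangian cobordism can be stabilized along an arc joining its two ends \cite{Cha,EL}. Call two exact Lagrangian cobordisms {\bf stably isotopic} if they are related by negative stabilizations and by isotopies in which the ends may move.

\begin{thm}[see Theorem \ref{main}]\label{thm2}
In any Liouville cobordism of dimension four, the push-off is a bijection
$$
\frac{\{\text{exact Lagrangian cobordisms}\}}{\text{stable isotopy}}\ \longrightarrow\ \frac{\{\text{symplectic cobordisms}\}}{\text{isotopy}}.
$$
Here each component of a cobordism is required to reach both ends.
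\end{thm}

This is a four-dimensional version of the theorem of Epstein, Fuchs and Meyer \cite{EFM} (see also \cite{EH}), which says that two Legendrian knots have transversely isotopic push-offs if and only if they have Legendrian isotopic negative stabilizations. We make no ribbon, regularity or decomposability assumption.

The proof of Theorem \ref{thm1} gives no control of $k$. A second construction does, when the negative end is the binding $B$ of an open book supporting the standard contact structure. Such knots are the fibered strongly quasipositive knots \cite{Hed}, and they include the unknot, positive braid knots and algebraic knots. The binding has standard Legendrian approximations $H_k(B)$ with $tb=-k$, described in Section \ref{fibered}.

\begin{thm}[see Theorem \ref{main2}]\label{thm3}
Let $\Lambda$ be a Legendrian knot that is a negative stabilization and has $tb(\Lambda)\le-2$. There is an exact Lagrangian cobordism from $H_k(B)$ to $\Lambda$ if and only if $rot(H_k(B))=rot(\Lambda)$ and there is a symplectic cobordism from $B$ to $T(\Lambda)$.
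\end{thm}

No further stabilization appears in this statement. For the standard Legendrian unknot $U$, it turns the existence problem into a question about braids.

\begin{cor}[see Corollary \ref{qp}]
Let $\Lambda$ be as in Theorem \ref{thm3}. There is an exact Lagrangian cobordism from some $S_-^mU$ to $\Lambda$ if and only if $T(\Lambda)$ is the closure of a quasipositive braid.
\end{cor}

Likewise, a symplectic cobordism between positive torus knots exists exactly when a Lagrangian cobordism exists between two explicit Legendrian representatives (Corollary \ref{torus}). Combining Theorem \ref{thm2} with recent work of Li, Li and Sun \cite{LLS} on symplectic surfaces in the ball gives the following classification.

\begin{cor}[see Corollary \ref{class}]
Stable isotopy classes of exact Lagrangian cobordisms from the knots $S_-^mU$ to knots are in bijection with isotopy classes of symplectic surfaces in $B^4$ bounded by transverse knots. There is exactly one class whose positive end pushes off to a given algebraic knot.
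\end{cor}

In particular, the fillings of a positive torus knot that are distinguished in \cite{EHK,CG} all become isotopic after puncturing and negative stabilization.

\begin{rmk}
Our results do not settle the existence problem for knots with augmentations, where the obstructions of \cite{Pan} apply. We also give no bound for $k$ in Theorem \ref{thm1} for a general negative end.
\end{rmk}

{\bf Outline.} Section 2 sets up push-offs, neighborhoods and stabilizations of cobordisms. Section 3 contains the key step, which squeezes a negatively stabilized Lagrangian cobordism into an arbitrary neighborhood of its push-off. In Section 4 we prove the three theorems and derive the applications.

\section{Lagrangian cobordisms and symplectic cobordisms}

\subsection{The push-off}

Let $(X,\lambda)$ be a completed Liouville cobordism of dimension four. It has ends $(0,1]_s\times Y_-$ and $[1,\infty)_s\times Y_+$ on which $\lambda=s\alpha_\pm$. The main example is the symplectization $(0,\infty)\times S^3$. A surface there misses $(0,\infty)\times\{p\}$ for generic $p$, so existence questions are the same for $S^3$ and for $\bbR^3$.

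A set or a map is {\bf cylindrical} if, far enough out on the ends, it is invariant under the Liouville flow or commutes with it. All neighborhoods and embeddings below are cylindrical, uniformly so in families.

\begin{defn}
A {\bf cobordism} is a properly embedded oriented surface $\Sigma\subset X$ that is a cylinder over an oriented link far out on each end, and each of whose components reaches both ends of $X$. It is
\begin{itemize}
\item {\bf symplectic} if $d\lambda|_\Sigma>0$;
\item {\bf non-negative} if $d\lambda|_\Sigma\ge0$;
\item {\bf exact Lagrangian} if $\lambda|_\Sigma$ has a primitive that is constant on the negative end and constant on the positive end.
\end{itemize}
An {\bf isotopy} is a smooth family of cobordisms of the given kind. The links at the ends may move.
\end{defn}

The flow of a Hamiltonian that depends only on $s$, and passes from $0$ to a constant along the positive end, changes the difference of the two constants at will. So we always assume that the primitive vanishes on both ends.

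The next lemma is a version of Eliashberg's perturbation \cite{Eli,CGHS}.

\begin{lem}\label{push}
Every non-negative cobordism is non-negatively isotopic to a $C^\infty$-close symplectic one. A non-negative isotopy between symplectic cobordisms can be perturbed, with fixed endpoints, to a symplectic isotopy.
\end{lem}

\begin{proof}
Each component of $\Sigma$ has a positive end, so $\Sigma$ carries a $1$-form with positive differential that is a positive multiple of $s\,d\theta$ on each end cylinder. Extend it to a $1$-form $\eta$ on $X$ that is homogeneous of degree $1$ in $s$ on the ends. The vector field $V$ with $\iota_Vd\lambda=\eta$ has a cylindrical flow $\phi_u$, and
$$\phi_u^*d\lambda|_\Sigma=d\lambda|_\Sigma+u\,d\eta|_\Sigma+O(u^2).$$
This is positive for all small $u>0$. The construction works for a compact family, and $u$ can be cut off to $0$ near parameters where the cobordism is already symplectic.
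\end{proof}

Thus an exact Lagrangian cobordism $L$ determines an isotopy class $P(L)$ of symplectic cobordisms, its {\bf push-off}. The ends of $P(L)$ are the positive transverse push-offs of the ends of $L$. Moreover, $P(L_0)=P(L_1)$ if and only if $L_0$ and $L_1$ are non-negatively isotopic.

\subsection{Neighborhoods}\label{nbhd}

A {\bf chart} is an open embedding $j$, from a subset of one exact symplectic manifold with ends to another, such that $j^*\lambda=\lambda+dh$ with $h=0$ far out on the ends. Charts preserve all three kinds of cobordisms.

Let $F$ be a surface with ends and $v$ a vector field equal to $s\partial_s$ on the ends. Give $T^*F$ the Liouville form
$$\lambda=p\,dq-d\langle p,v\rangle .$$
In a flow box with $v=s\partial_s$, write $p=-z\,ds-sy\,d\theta$. Then
\begin{equation}\label{box}
\lambda=s(dz-y\,d\theta).
\end{equation}
So over $(0,\infty)_s\times I_\theta$ the cotangent bundle is the symplectization of $J^1I$. By the Legendrian and Weinstein neighborhood theorems, any parametrization $F\to L$ of an exact Lagrangian cobordism extends to a chart on a neighborhood of the zero section.

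For a symplectic cobordism $S$ in a model manifold, a {\bf framed embedding} consists of an orientation-preserving embedding of $S$ onto a symplectic cobordism in $X$ and an orientation-preserving isomorphism of the symplectic normal bundles. A chart defined near $S$ induces one.

\begin{lem}\label{chart}
Every framed embedding is isotopic, through framed embeddings with the same image, to one induced by a chart. On the ends, this chart can be prescribed by any standard neighborhoods of the transverse links with the correct framings. If two charts induce isotopic framed embeddings, then on some neighborhood of $S$ they are joined by a path of charts.
\end{lem}

\begin{proof}
On the ends, apply the neighborhood theorem for transverse links, with parameters, and lift the resulting contactomorphisms to the symplectizations. This requires only a shift in $s$ and a rescaling of the framing, which are contractible choices. By the tubular neighborhood theorem we obtain embeddings $j$ of a neighborhood of $S$ that induce the framed embeddings and preserve $\lambda$ on the ends. They can be taken to be the given charts at the endpoints of a path.

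Put $\lambda_u=(1-u)\lambda+u\,j^*\lambda$. The tangent and normal bundles of $S$ are orthogonal and positive for each $d\lambda_u$, so $d\lambda_u$ is symplectic near $S$. Choose a function $h$, zero on the ends, such that $j^*\lambda-\lambda-dh$ vanishes on the normal bundle. The vector field defined by $\iota_Vd\lambda_u=-(j^*\lambda-\lambda-dh)$ is tangent to $S$ and vanishes on the ends. By Moser's argument its flow corrects $j$ to a chart. The possible $h$ form a convex set, and if $j$ is already a chart, one of them gives $V=0$. Hence the correction can be made along a path with fixed endpoints.
\end{proof}

\subsection{Negative stabilization}\label{stab}

\begin{defn}[\cite{Cha,EL}]
Let $a$ be an embedded arc in an exact Lagrangian cobordism $L$ running from the negative end to the positive end. Choose $v$ with $a$ as a trajectory. In the coordinates (\ref{box}) around $a$, replace $L$ by $(0,\infty)\times K$, where $K$ is the zero section of $J^1I$ with a small zigzag that lowers the rotation number. The result is a {\bf negative stabilization} of $L$ along $a$. {\bf Stable isotopy} is the equivalence relation generated by isotopy and negative stabilization.
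\end{defn}

We will use zigzags of a particular shape. Put $\zeta=\theta+z$ on $J^1I$, so that
$$\alpha=dz-y\,d\theta=-y\,d\zeta+(1+y)\,dz.$$
Let $T$ be the transverse line $T(\tau)=(\theta,y,z)=(\tau,-1,0)$.

Let $f$ be a compactly supported continuous function that is smooth, with $f'\le0$ or $f'\ge2$, away from finitely many cusps of the form $f(\zeta_0)+c|\zeta-\zeta_0|^{2/3}$. The curve $z=f(\zeta)$ is the front of a smooth Legendrian curve $K$ with $y=f'/(1-f')\in[-2,0]$. We call $K$ a {\bf saw}, and each interval on which $f$ increases a {\bf tooth}. A tooth is bounded by two cusps, both traversed upward in the $(\theta,z)$-plane. So a saw with one tooth is a negative stabilization of the zero section.

Parametrize $K$ by $\tau$, with $\tau=\zeta$ outside the support of $f$, and set
$$K_\sigma=\sigma K+(1-\sigma)T,\qquad 0\le\sigma\le1.$$
The coordinate $\zeta$ increases strictly along $K_\sigma$, so $K_\sigma$ is embedded. Since $\alpha(K')=0$, we have
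\begin{equation}\label{pos}
\alpha(K_\sigma')=\sigma(1-\sigma)(\zeta'-y)+(1-\sigma)^2\ge0,
\end{equation}
where $\zeta'\ge0$ and $y\le0$ are evaluated on $K$.

An oriented Lagrangian surface determines, up to homotopy, a trivialization of the complex line bundle $\det TX$ along it. Two trivializations over $F$ differ by an element of $H^1(F;\bbZ)$.

\begin{lem}\label{stabpush}
A negative stabilization of $L$ along $a$ is non-negatively isotopic to $L$ by an isotopy supported near $a$. Compared along this isotopy, the two trivializations of $\det TX$ differ by the Poincar\'e dual of $a$, with a sign independent of $a$.
\end{lem}

\begin{proof}
Let $K$ be a saw with one tooth, and let $c(\tau)\in[0,1]$ be compactly supported and equal to $1$ on the support of $f$. In the formula for $K_\sigma$, replace $1-\sigma$ by $(1-\sigma)c(\tau)$. Where $c\ne1$ these curves have $z=0$ and $y\le0$, so $\alpha\ge0$ along them everywhere. The family ends at $(\tau,-c(\tau),0)$, and we then shrink $c$ to $0$. A contact dilation makes the whole family small. Its product with $(0,\infty)$ is the required isotopy.

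The two trivializations agree away from a strip around $a$. Across the strip they differ by the change in rotation number, which is $-1$.
\end{proof}

In particular, $P$ is constant on stable isotopy classes.

\section{Squeezing a Lagrangian cobordism onto its push-off}

\subsection{The model}\label{model}

Let $F$ be an oriented surface with ends, each component of which has both a negative and a positive end. It is obtained from its negative end by attaching Weinstein $1$-handles simultaneously. This gives a $1$-form $\beta$ with $d\beta>0$ whose Liouville field $v$ has the following properties:
\begin{itemize}
\item the zeros of $v$ are hyperbolic saddles, and no trajectory joins two zeros;
\item in each time direction, every trajectory tends to a zero or to an end.
\end{itemize}
Let $C\subset F$ be the union of the zeros, their separatrices, and one trajectory in each component without zeros. Then $F\setminus C$ is a finite union of open strips $(0,\infty)\times I$ with $v=s\partial_s$ and $\beta=s\,d\theta$. As $\theta$ approaches an endpoint of $I$, the trajectory $(0,\infty)\times\{\theta\}$ is eventually contained in any given neighborhood of $C$.

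Use $v$ to define $\lambda$ on $T^*F$. Let $F_\kappa$ be the graph of $\kappa\beta$. Since $\beta(v)=0$, the form $\lambda$ restricts to $\kappa\beta$ on $F_\kappa$. Thus $F_0=F$ is an exact Lagrangian cobordism and $F_\kappa$ is symplectic for $\kappa>0$. In a flow box with $\beta=s\,d\theta$ we have $F_\kappa=\{y=-\kappa,\ z=0\}$. Put
$$S=F_1,\qquad R=\bigcup_{0\le\kappa\le2}F_\kappa .$$
Over each strip, $S$ is the cylinder over the line $T$.

\subsection{The squeezing}

\begin{prop}\label{squeeze}
Let $\calU$ be a neighborhood of $R$ and $\calN\subset\calU$ a neighborhood of $S$. There is an exact Lagrangian cobordism $F^\sharp\subset\calN$ such that
\begin{enumerate}
\item $F^\sharp$ is isotopic within $\calU$ to an iterated negative stabilization of $F$;
\item $F^\sharp$ is non-negatively isotopic to $S$ within $\calN$.
\end{enumerate}
\end{prop}

\begin{proof}
Saws will bring $F$ close to $S$ over the strips, but not near $C$. So we first deal with the set
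$$R_C=\{\kappa\beta(q)\mid q\in C,\ 0\le\kappa\le1\}.$$

{\bf Step 1.} \emph{There is a cylindrical Hamiltonian isotopy $\Phi_r$, supported in $\calU\setminus S$ and preserving $\lambda$ on the ends, with $\Phi_1(R_C)\subset\calN$.}

Choose $\kappa_0<1$ such that $F_\kappa\subset\calN$ for $\kappa_0\le\kappa\le1$. Let $b(\kappa)\ge0$ be compactly supported in $(-\epsilon,1)$, with $\epsilon$ small, and such that the time one flow of $b\,\partial_\kappa$ maps $[0,1]$ into $[\kappa_0,1]$.

Let $\gamma\subset C$ be a nonconstant trajectory, given by $\theta=0$ in a flow box. Since $\beta$ vanishes at the zeros of $v$, the part of $R_C$ near a zero already lies in $\calN$. Choose $a(s)\in[0,1]$ on $\gamma$ that vanishes near the zero to which $\gamma$ tends, if there is one, and is less than $1$ only where $R_C$ lies in $\calN$. We take $a=1$ on the ends. Consider
$$H=-\theta\,s\,a(s)\,b(-y)\,c(\theta,z),$$
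where $c$ is a bump function equal to $1$ near $(0,0)$. If the support of $c$ is small, these functions have disjoint supports for different $\gamma$, contained in $\calU\setminus S$. They are homogeneous of degree $1$ on the ends, so their flows preserve $\lambda$ there.

Along $\{\theta=z=0\}$, the vector field with $\iota_Vd\lambda=-dH$ equals $a\,b\,\partial_\kappa$, where $\kappa=-y$. Its flow keeps $R_C$ inside $R_C$, and where $a=1$ it moves $R_C$ into $\{\kappa\ge\kappa_0\}$. The sum of these Hamiltonians generates $\Phi_r$.

\medskip
{\bf Step 2.} Put $\calN'=\Phi_1^{-1}(\calN)\subset\calU$. This is a neighborhood of $S\cup R_C$. Since $\Phi_r$ preserves $\calU$ and fixes $S$, it suffices to prove the proposition with $\calN'$ in place of $\calN$ and then apply $\Phi_1$.

Fix a strip. Let $\calO\subset\calV\subset J^1I$ be the sets of points $x$ for which $(0,\infty)\times\{x\}$ lies in $\calN'$ and in $\calU$, respectively. They are open, because the neighborhoods are cylindrical. The set $\calV$ contains $\{z=0,\ -2\le y\le0\}$. The set $\calO$ contains $T$. It also contains the segment $\{z=0,\ -1\le y\le0\}$ over each $\theta$ outside some interval $(\theta_0,\theta_1)\Subset I$, because the corresponding trajectories are close to $C$.

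Choose a saw $K$ with $f$ supported in $[\theta_0,\theta_1]$ as follows. Near $\theta_0$ the slope of $f$ falls quickly from $0$ to a very negative value. Then $f$ oscillates about $0$ with very small amplitude and very steep branches. Near $\theta_1$ the slope returns quickly to $0$. Take $\tau$ uniformly close to $\zeta$. On the steep branches $y$ is close to $-1$. Hence, for $\theta_0\le\tau\le\theta_1$, every $K_\sigma$ is as close as we like to the union of $T$ and the two segments over $\theta_0$ and $\theta_1$. For other $\tau$, the curve $K_\sigma$ is $\{z=0,\ y=\sigma-1\}$. So $K_\sigma\subset\calO$ for all $\sigma$.

Do this on every strip. The surfaces $(0,\infty)\times K_\sigma$ agree with $F_{1-\sigma}$ near $C$, so they close up to smooth embedded cobordisms $\Sigma_\sigma\subset\calN'$. These are non-negative by (\ref{pos}). We have $\Sigma_0=S$, and $\lambda$ vanishes on $\Sigma_1$. This proves (2) for $\Sigma_1$.

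For (1), flatten each descending branch of $f$ on a short interval around its zero. Then $f$ is a sum of functions with one tooth each and disjoint supports. Shrink each summand by a dilation of the $(\zeta,z)$-plane about a point of its support on the $\zeta$-axis, and then apply $(y,z)\mapsto(\delta y,\delta z)$ with $\delta$ decreasing from $1$. This is a compactly supported Legendrian isotopy from $K$ to the zero section with finitely many small negative zigzags. During it we have $-2\le y\le0$ and $|z|\le\max|f|$, so it stays in $\calV$ when $f$ is small. Its product with $(0,\infty)$ gives (1).
\end{proof}

\section{Main Results}

\subsection{The bijection}

\begin{thm}\label{main}
Let $X$ be a completed Liouville cobordism of dimension four. The push-off $P$ is a bijection from stable isotopy classes of exact Lagrangian cobordisms in $X$ to isotopy classes of symplectic cobordisms in $X$. Every neighborhood of a symplectic cobordism $\Sigma$ contains an exact Lagrangian cobordism whose push-off is $\Sigma$.
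\end{thm}

\begin{proof}
{\bf Surjectivity.} Given $\Sigma$, take the model of Section \ref{model} with $F$ diffeomorphic to $\Sigma$. The normal bundle of $\Sigma$ is trivial. Lemma \ref{chart} gives a chart $j$, on an arbitrarily small neighborhood $\calN$ of $S$, with $j(S)=\Sigma$. By Proposition \ref{squeeze}(2), the exact Lagrangian cobordism $j(F^\sharp)$ is non-negatively isotopic to $\Sigma$.

\medskip
{\bf Injectivity.} Suppose $P(L_0)=P(L_1)$. Then there are embeddings $g_r\colon F\to X$ with non-negative images such that $g_0(F)=L_0$ and $g_1(F)=L_1$. Compare the trivializations of $\det TX$ given by $L_0$ and $L_1$ along this path, and call the difference $\delta\in H^1(F;\bbZ)$.

We first arrange that $\delta=0$. View $F$ as a compact surface, so that $H^1(F)\cong H_1(F,\partial F)$. This group is generated by embedded arcs from the negative boundary to the positive boundary. Indeed, their boundaries generate the image of $H_1(F,\partial F)$ in $H_0(\partial F)$. The kernel of that map is generated by nonseparating simple closed curves, and such a curve is the difference between an arc crossing it once and the Dehn twist of that arc. By Lemma \ref{stabpush}, stabilizing $L_0$ along an arc $a$ and stabilizing $L_1$ along $a$ change $\delta$ by $[a]$ with opposite signs. So finitely many stabilizations give $\delta=0$.

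Now extend $g_0$ and $g_1$ to charts $j_0$ and $j_1$ on a common neighborhood $\calU$ of the zero section of $T^*F$. Multiply $\beta$ by a small constant so that $R\subset\calU$; this does not change $v$. The paths $j_0(F_\kappa)$, $g_r(F)$ and $j_1(F_\kappa)$ join $j_0|_S$ to $j_1|_S$ through non-negative embeddings. By Lemma \ref{push} we may perturb this to a path of symplectic embeddings.

Transport the framing induced by $j_0$ along this path. At the far end it differs from the framing induced by $j_1$ by a class in $H^1(F;\bbZ)$. Along a symplectic surface, $\det TX$ is the tensor product of the tangent and normal bundles. So this class is also the difference between the two resulting identifications of $\det TX$ with $\det T(T^*F)|_S$. The zero section trivializes the latter bundle, and $j_i$ carries this trivialization to the one given by $L_i$. Hence the class is $\pm\delta=0$.

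By Lemma \ref{chart}, the charts $j_0$ and $j_1$ are joined by charts $j_r$ on some neighborhood $\calN\subset\calU$ of $S$. Take $F^\sharp\subset\calN$ from Proposition \ref{squeeze}. Then $j_r(F^\sharp)$ is an isotopy of exact Lagrangian cobordisms. By Proposition \ref{squeeze}(1), its endpoints are stably isotopic to $L_0$ and $L_1$.
\end{proof}

\begin{cor}\label{exist}
Let $\Lambda_\pm$ be oriented Legendrian knots in $S^3$. There is an exact Lagrangian cobordism from $S_-^k\Lambda_-$ to $S_-^k\Lambda_+$ for some $k$ if and only if $rot(\Lambda_-)=rot(\Lambda_+)$ and there is a symplectic cobordism from $T(\Lambda_-)$ to $T(\Lambda_+)$.
\end{cor}

\begin{proof}
The conditions are necessary by (\ref{tb}) and Lemma \ref{push}. Conversely, Theorem \ref{main} gives an exact Lagrangian cobordism $L$ whose ends have push-offs $T(\Lambda_\pm)$. By \cite{EFM}, after enough negative stabilizations of $L$ its ends are Legendrian isotopic to $S_-^{k_\pm}\Lambda_\pm$. These isotopies extend to an isotopy of $L$. By (\ref{tb}), $k_-=k_+$.
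\end{proof}

\subsection{Fibered negative ends}\label{fibered}

In this section $X=(0,\infty)\times S^3$ and angles take values in $\bbR/\bbZ$. Consider a solid torus $\{\varrho<\varrho_0\}$ with contact form $d\theta+\varrho\,d\varphi$, where $\varrho=\pi r^2$. For $1/N<\varrho_0$ it contains the Legendrian {\bf helix}
$$H_N=\{\varrho=1/N,\ \varphi=-N\theta\}.$$
We recall the standard facts about these curves (see \cite{EH}). The push-off of $H_N$ is the core, and $S_-H_N$ is Legendrian isotopic to $H_{N+1}$. Any neighborhood of a Legendrian knot $\Lambda'$ contains such a torus with $\varrho_0>1$, framed by the contact framing of $\Lambda'$, in which $H_1$ is $S_-\Lambda'$.

Suppose $\Lambda=S_-\Lambda'$ has $tb(\Lambda)=-N\le-2$. In the last torus, replace $\varphi$ by $\varphi-(N-1)\theta$ and $\varrho$ by $\varrho/(1+(N-1)\varrho)$. The contact structure keeps its form, and we obtain:
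\begin{equation}\label{top}
\text{$\Lambda$ is the helix $H_N$ in a Seifert framed solid torus around $T(\Lambda)$.}
\end{equation}

Let the knot $B$ be the binding of an open book $\varphi\colon S^3\setminus B\to\bbR/\bbZ$ supporting the standard contact structure. By the Thurston--Winkelnkemper construction \cite{TW} and Giroux's uniqueness theorem \cite{Gir}, we may fix a contact form $\alpha_-$ with
\begin{equation}\label{giroux}
d\varphi\wedge d\alpha_-\ge0,
\end{equation}
which equals $d\theta+\varrho\,d\varphi$ on a solid torus around $B$ with $\varrho_0>1$. Write $H_k(B)$ for the helices in this torus. They have $tb=-k$.

\begin{thm}\label{main2}
Let $\Lambda$ be a Legendrian knot that is a negative stabilization and has $tb(\Lambda)=-N\le-2$. There is an exact Lagrangian cobordism from $H_k(B)$ to $\Lambda$ if and only if $rot(H_k(B))=rot(\Lambda)$ and there is a symplectic cobordism from $B$ to $T(\Lambda)$.
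\end{thm}

\begin{proof}
The conditions are necessary as before. Conversely, let $\Sigma$ be a symplectic cobordism of genus $g$ from $B$ to $T(\Lambda)$. The relative adjunction formula \cite{EG} gives $sl(T(\Lambda))-sl(B)=2g$. Since $sl=tb-rot$, the condition on rotation numbers says that $k=N+2g$.

We construct a singular Lagrangian in $\Sigma\times\bbC$, enlarge the neighborhood of $\Sigma$ until it contains this Lagrangian, and then remove the singular points. Write $\lambda_\Sigma=\lambda|_\Sigma$, and use polar coordinates $(\rho,\varphi)$ on $\bbC$ with $\rho=\pi r^2$. Choose the contact form $\alpha_+$ on the positive end to be standard on the torus (\ref{top}). Then $\lambda_\Sigma=s\,d\theta$ on both ends.

\medskip
{\bf Step 1: a singular Lagrangian graph.} Take the $N$-fold cyclic cover of $\bbC\setminus0$. Since $N\ge2$, we can slit two sheets along $g$ disjoint arcs and glue them crosswise. This gives an orientation-reversing branched cover $w\colon\Sigma\to\bbC\setminus0$ with $2g$ simple branch points, equal to
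$$(\rho,\varphi)=(s/N,\,-N\theta)$$
on both ends. We take $w$ to be a local diffeomorphism away from the branch points. In polar coordinates $(\rho',\varphi')$ centered at a branch point and $(\rho'',\varphi'')$ centered at its image, we take it to be
\begin{equation}\label{cone}
(\rho'',\varphi'')=(\rho'/2,\,-2\varphi').
\end{equation}
Here $-w^*(\rho''d\varphi'')=\rho'd\varphi'$ is smooth, and $\rho''d\varphi''$ differs from $\rho\,d\varphi$ by an exact form. So $-w^*(\rho\,d\varphi)$ is the sum of an exact form supported near the branch points and a smooth form that has positive differential and equals $\lambda_\Sigma$ on the ends.

By Moser's argument we can precompose $w$ with a compactly supported diffeomorphism so that $\lambda_\Sigma+w^*(\rho\,d\varphi)$ is exact. The graph $G$ of $w$ is then an exact Lagrangian in $(\Sigma\times\bbC,\lambda_\Sigma+\rho\,d\varphi)$. With $\varrho=\rho/s$, both of its ends are cylinders over $H_N$. It has $2g$ singular points. By (\ref{cone}), each is the cone in $\bbC^2$ over the helix $H_2$ around a Hopf circle, and this helix is $S_-U$. (This is one of the cones of Schoen and Wolfson \cite{SW}.)

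\medskip
{\bf Step 2: inflation.} This step combines symplectic inflation \cite{LM} with the deformation of contact forms in \cite{TW,Gir}.

Linking with $\Sigma$ defines a class in $H^1(X\setminus\Sigma;\bbZ)$. It determines a framing of $\Sigma$, which is the Seifert framing at both ends. Lemma \ref{chart} gives a chart with this framing in which
$$\lambda=\lambda_\Sigma+\rho\,d\varphi+dh.$$
Far out on the ends we take the chart to be the full cylinders over the two solid tori chosen above. So $G$ lies in the domain of the chart except over a compact part of $\Sigma$. Let $K_0$ be larger than the maximum of $\rho$ on this part of $G$.

The fiber angle of the chart and the open book on the negative end agree where both are defined, and both represent the linking class. Their domains have connected intersection. Hence they extend to a map $\varphi\colon X\setminus\Sigma\to\bbR/\bbZ$, which we can take independent of $s$ far out on the positive end.

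Let $e>0$ be a function on $\Sigma$, proportional to $s$ on the ends, such that $\{\rho\le e\}$ lies in the chart. Let $\chi=\chi_0(\rho/e)$, where $\chi_0$ is nondecreasing, $\chi_0(x)=x$ near $0$, and $\chi_0(x)=1$ for $x\ge1$. Extend $\chi$ by $1$ to $X$. Let $K\ge0$ be a function on $X$ such that
\begin{itemize}
\item $K=K_0$ on a compact region outside which all the data above are cylindrical;
\item below this region, $K$ is a nondecreasing function of $s$, proportional to $s$ near $s=0$;
\item above this region, $K$ is a function of $s$ that decreases very slowly to $0$ and then vanishes.
\end{itemize}
Define smooth $1$-forms on $X$ by
$$\lambda_u=\lambda+uK\chi\,d\varphi,\qquad 0\le u\le1.$$

We claim that each $d\lambda_u$ is symplectic. In the chart, $K$ is a function on $\Sigma$ and
$$\lambda_u=\lambda_\Sigma+\rho_u\,d\varphi+dh,\qquad \rho_u=\rho+uK\chi .$$
On each fiber, $\rho_u$ has positive derivative in $\rho$ and is proportional to $\rho$ near $0$. So it is a new radial coordinate, and $d\lambda_u$ is symplectic there. Where $\chi=1$ we have
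$$(d\lambda_u)^2=(d\lambda)^2+2u\,d\lambda\wedge dK\wedge d\varphi .$$
This equals $(d\lambda)^2$ where $K$ is constant. On the ends it equals
$$2s\,ds\wedge\big(\alpha_\pm\wedge d\alpha_\pm+uK'(s)\,d\varphi\wedge d\alpha_\pm\big).$$
On the negative end this is positive by (\ref{giroux}). On the positive end it is positive because $|K'|$ is small and $d\varphi$ is bounded away from $T(\Lambda)$. The claim follows.

In the coordinate $\rho_1$, the chart contains $\{\rho_1\le K_0\}$ over the compact part of $\Sigma$, and over the ends it has only grown. So it contains $G$, as an exact Lagrangian for $\lambda_1$.

For large $s$ we have $\lambda_u=\lambda$. For small $s$ we have $\lambda_u=s\alpha_u$, where $\alpha_u$ is a family of contact forms starting at $\alpha_-$. Apply Gray's theorem on the negative end and then Moser's argument. We obtain a cylindrical diffeomorphism of $X$, equal to the identity on the positive end, that pulls $\lambda_1$ back to $\lambda$ plus an exact form of compact support. The helices $\{\rho_u=s/N,\ \varphi=-N\theta\}$ form a continuous family of Legendrian knots for the forms $\alpha_u$, so Gray's isotopy turns them into a Legendrian isotopy. Thus $G$ becomes an exact Lagrangian cobordism in $(X,\lambda)$ from $H_N(B)$ to $\Lambda$, with $2g$ cone points.

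\medskip
{\bf Step 3: removing the cone points.} Join the cone points to the negative end by disjoint arcs in $G$, radial near the cone points and vertical on the end. We change $\lambda$ by the differential of a compactly supported function. Near each cone point, make it the radial form of the Darboux ball. Along each arc, use a Weinstein neighborhood of $G$ to make it $p\,dq-d\langle p,v\rangle$. Here $v$ is tangent to the arc, points away from the cone point and up from the negative end, and has one zero in between, with transverse eigenvalue $1/2$. This zero has index $1$ for the Liouville field.

The union $X_0$ of the negative end, small balls around the cone points, and thin neighborhoods of the arcs is now a Weinstein cobordism with $2g$ cancelling pairs of $0$- and $1$-handles. The Liouville field is tangent to $G$ along $\partial X_0$, and $G\cap\partial X_0$ is the Legendrian connected sum
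$$H_N(B)\ \#\ \underbrace{S_-U\,\#\cdots\#\,S_-U}_{2g}\ =\ S_-^{2g}H_N(B)\ =\ H_{N+2g}(B).$$
By the cancellation theorem for Weinstein handles \cite[Chapter 12]{CE}, $X_0$ is Weinstein homotopic to a trivial cobordism. So the completion of $X\setminus X_0$ is again the symplectization of $S^3$, up to an exact symplectomorphism that is cylindrical on the ends. The completion of $G\setminus X_0$ is a smooth exact Lagrangian cobordism in it from $H_k(B)$ to $\Lambda$.
\end{proof}

\subsection{Applications}

A {\bf symplectic filling} of a transverse knot is a properly embedded symplectic surface in $B^4$ bounded by it. Near the boundary such a surface is the trace of a transverse isotopy. Slowing this isotopy down keeps the surface symplectic, so we may regard it as a surface in $\bbC^2$ with a cylindrical end. We {\bf puncture} a symplectic or Lagrangian filling by moving one of its points to the origin, making the surface a standard plane there, and removing the origin. The result is a cobordism in $\bbC^2\setminus0=(0,\infty)\times S^3$ from the Hopf circle $T(U)$ or from $U$, respectively.

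\begin{cor}\label{qp}
Let $\Lambda$ be a Legendrian knot that is a negative stabilization and has $tb(\Lambda)\le-2$. There is an exact Lagrangian cobordism from some $S_-^mU$ to $\Lambda$ if and only if $T(\Lambda)$ is transversely isotopic to the closure of a quasipositive braid.
\end{cor}

\begin{proof}
A transverse knot has a symplectic filling if and only if it is the closure of a quasipositive braid \cite{Rud,BO}; see also \cite[Theorem 14.1]{LLS}. By puncturing and by filling in the origin, it has a filling if and only if there is a symplectic cobordism to it from $T(U)$. Apply Theorem \ref{main2} with $B=T(U)$, for which $H_k(B)=S_-^{k-1}U$ by \cite{EF}. For a cobordism of genus $g$, the rotation numbers agree when $k=2g-tb(\Lambda)$.
\end{proof}

\begin{cor}\label{torus}
Let $\Lambda_\pm$ be positive torus knots of maximal Thurston--Bennequin number, and let $g_+$ be the genus of $\Lambda_+$. There is a symplectic cobordism from $T(\Lambda_-)$ to $T(\Lambda_+)$ if and only if there is an exact Lagrangian cobordism from $S_-^{2g_++1}\Lambda_-$ to $S_-^{2g_++1}\Lambda_+$.
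\end{cor}

\begin{proof}
The knot $S_-^{2g_++1}\Lambda_+$ has $tb=-2$. If a symplectic cobordism exists, then $tb(\Lambda_-)\le tb(\Lambda_+)$, so $S_-^{2g_++1}\Lambda_-$ has $tb=-k\le-2$. Positive torus knots are Legendrian and transversely simple \cite{EH}. Hence $T(\Lambda_-)$ is the binding $B$ of the Milnor open book and $S_-^{2g_++1}\Lambda_-=H_k(B)$. Now apply Theorem \ref{main2}. The converse follows from Lemma \ref{push}.
\end{proof}

For example, such a Lagrangian cobordism exists whenever the singularity $x^r=y^s$ with link $T(\Lambda_+)$ deforms to the singularity $x^p=y^q$ with link $T(\Lambda_-)$.

We next use the following result from the preprint of Li, Li and Sun \cite[Theorem 17.1]{LLS}: the transverse link of a reduced plane curve germ has exactly one embedded symplectic filling, up to isotopy relative to its boundary.

\begin{cor}\label{class}
Stable isotopy classes of exact Lagrangian cobordisms in $(0,\infty)\times S^3$ from the knots $S_-^mU$ to knots are in bijection with isotopy classes of symplectic fillings of transverse knots, where the boundary may move. There is exactly one class whose positive end pushes off to a given algebraic knot.
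\end{cor}

\begin{proof}
By \cite{EF}, the knots $S_-^mU$ are exactly the Legendrian knots with push-off $T(U)$. By Theorem \ref{main}, the classes in question correspond to isotopy classes of symplectic cobordisms whose negative end is transversely isotopic to $T(U)$.

A filling of a knot is connected, so puncturing is well defined on isotopy classes. It is onto, since we can move the negative end to the Hopf circle and fill in the origin. Suppose two punctured fillings are isotopic. Extend the isotopy of the negative end to a contact isotopy of $S^3$, lift it to $\bbC^2\setminus0$, and cut off its Hamiltonian very close to the origin. This carries along a symplectic disk that caps off the negative end. So the first filling is isotopic to the second one with a small flat disk replaced by another symplectic disk with the same boundary. The two disks are isotopic by the result just quoted, applied to the unknot. Hence puncturing is a bijection. The same result gives the last statement.
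\end{proof}

Finally, we return to the example of \cite{Pan}. Let $\Lambda_1$ be the Legendrian $4_1$ knot with $(tb,rot)=(-3,0)$. Let $\Lambda_2$ be the Legendrian $6_1$ knot with $(tb,rot)=(-5,0)$, in the chirality for which this value of $tb$ is maximal.

\begin{prop}\label{ex}
For all large $k$ there is a genus one exact Lagrangian cobordism from $S_-^k\Lambda_2$ to $S_-^k\Lambda_1$.
\end{prop}

\begin{proof}
Both knot types are transversely simple \cite{EH,ENV}. So $T(\Lambda_2)$ is the closure of the $4$-braid
$$\sigma_1^{-2}\sigma_2^{-1}\sigma_1\sigma_3\sigma_2^{-1}\sigma_3,$$
which has $sl=-5$. Multiplying on the left by $\sigma_1^2$ gives a positive stabilization of the $3$-braid $(\sigma_1^{-1}\sigma_2)^2$, whose closure is $T(\Lambda_1)$. Adding a positive crossing is realized by a symplectic cobordism \cite[Section 2]{EG}. Corollary \ref{exist} gives the Lagrangian cobordism for one value of $k$, and stabilizing it gives all larger values. Its genus is $1$ by (\ref{tb}).
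\end{proof}

\end{document}
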